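\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\cf}{\vartheta}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vol}{\mathbf{vol}_g}
\newcommand{\cc}{\mathrm{c.c.}}
\newcommand{\irr}[2]{{}^{(#1)}\!#2}
\newcommand{\LC}[1]{\mathring{#1}}

\title{Expanding and twisting torsion waves in\\ quadratic metric-affine gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact torsion waves on algebraically special Einstein spaces of any Petrov type, in quadratic metric-affine gravity with a cosmological constant. The waves solve every curvature-square theory. They also solve the complete even-parity theory under two relations among its couplings, and odd-parity terms add two more relations. For diverging rays, with or without twist, the general solution of the Ansatz is given in terms of two complex profiles. Examples include waves on the Robinson--Trautman and Kerr--NUT--(anti-)de Sitter metrics, and a smooth localized pulse in Minkowski space. A converse shows that the relations are necessary in the class considered. Finally, we classify the Weyl pseudo-instantons of type N and extend them to waves with nonmetricity.
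\end{abstract}

\section{Introduction}

In Metric-Affine Gauge gravity (MAG) the connection is dynamical, so torsion and nonmetricity can radiate together with the metric \cite{Hehl}. The exact waves of the quadratic theory were surveyed by Jim\'enez-Cano \cite{Review}. For the curvature-square (strong) sector, these are the torsion waves in Minkowski space of \cite{KV,Vas}, their pp-wave versions \cite{PV}, and the axial waves of \cite{PB}, which \cite{Review} extends to all couplings with $v_2=0$. For the complete Lagrangian, the widest family in that survey consists of the pp-waves of \cite{Obu06,JCO}. More recently, pp-waves have been found in cubic MAG \cite{BGS}. In Poincar\'e gauge gravity, waves of the Kundt class are known \cite{SG}, also with a cosmological constant and odd-parity terms \cite{BC,BCO}.

The rays of all these waves have neither expansion nor twist, whereas the radiation of a bounded source diverges. Diverging waves can be imported from Einstein--Maxwell theory through the triplet Ansatz \cite{Triplet}, but they excite only the traces of the torsion and the nonmetricity.

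Here we remove the restriction on the rays for waves of tensorial torsion. In the parameterization of \cite{Review}, suppose that
\begin{equation}
a_0\Lambda=\lambda,\qquad a_1=2c_1=-a_0-\frac{2\kappa\Lambda}{3\rho}(w_1-w_6).\label{intro}
\end{equation}
The first equation just fixes the effective cosmological constant $\Lambda$, and all the couplings not shown are arbitrary. We prove that every analytic algebraically special Einstein space then carries exact torsion waves that depend on two free functions. Analyticity is not needed when the rays diverge. With $\Lambda=0$, the conditions \eqref{intro} hold identically in the strong sector. To our knowledge, these are the first expanding or twisting waves of the quadratic MAG Lagrangian with non-trivial torsion outside the triplet Ansatz.

The construction combines several existing ideas. The reduction of the equations of motion is a metric-affine version of the double duality method \cite{Mielke,Zhyt,ObuPG} and of Vassiliev's pseudo-instantons \cite{Vas}. Torsion on Einstein backgrounds, including the Kerr metric, was obtained in Poincar\'e gauge gravity from linearized equations in \cite{BG,BGHM}. Contorsions aligned with a shear-free congruence have been used to build flat connections and Lanczos potentials \cite{BL,And}. Our integrability argument follows the one for null massless fields \cite{Rob,Som}.

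The text is arranged as follows. Section \ref{sec:red} reduces the equations of motion. Section \ref{sec:main} contains the existence theorem and its converse. In Section \ref{sec:div} we integrate the case of diverging rays and give examples. Section \ref{sec:strong} deals with non-Einstein metrics and nonmetricity in the strong sector, and Section \ref{sec:fin} discusses the scope of the results. Two calculations are left to the appendices.

\subsection{Notation and conventions}

We work in four dimensions with the conventions of \cite{Review}. The signature is $(+,-,-,-)$, $\cf^{a}$ is the coframe, $\cf^{ab}=\cf^a\wedge\cf^b$, and
\[
T^a=\mathrm{D}\cf^a,\qquad Q_{ab}=-\mathrm{D}g_{ab},\qquad R_a{}^b=\dd\Gamma_a{}^b+\Gamma_c{}^b\wedge\Gamma_a{}^c .
\]
The irreducible parts $\irr{I}{T}$, $\irr{I}{Q}$, $\irr{I}{W}$, $\irr{I}{Z}$ are numbered as in that reference. Thus $\irr1T$ is the tensorial torsion, and $\irr1W$, $\irr3W$, $\irr6W$ are the Weyl, pseudoscalar and scalar curvatures. A ring marks Levi-Civita objects, and $N_{ab}=\Gamma_{ab}-\LC\Gamma_{ab}$ is the distortion. An overline marks odd-parity couplings and an asterisk denotes complex conjugation. Statements are local unless we say otherwise.

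\section{Geometries with curvature of Einstein type}\label{sec:red}

\subsection{The Lagrangian}

We take the general Lagrangian up to quadratic order, $\mathcal L=\mathcal L_{\rm w}+\mathcal L_{\rm s}$, invariant under the proper Lorentz group. Its weak and strong parts are
\begin{align}
2\kappa\mathcal L_{\rm w}={}&R^{ab}\wedge(a_0\star+\overline a_0)\cf_{ab}-2\lambda\vol
-\irr1T^a\wedge(a_1\star+\overline a_1)\irr1T_a\nonumber\\
&+2\,\irr2Q_{ab}\wedge\cf^a\wedge(c_1\star+\overline c_1)\irr1T^b+\dots,\label{Lw}\\
-2\rho\mathcal L_{\rm s}={}&\irr1W_{ab}\wedge(w_1\star+\overline w_1)\irr1W^{ab}
+w_6\irr6W_{ab}\wedge\star\irr6W^{ab}\nonumber\\
&+2\overline w_6\irr3W_{ab}\wedge\irr6W^{ab}
+\irr1Z_{ab}\wedge(z_1\star+\overline z_1)\irr1Z^{ab}+\dots\label{Ls}
\end{align}
The dots in \eqref{Lw} are an arbitrary invariant quadratic form in the parts of $T^a$ and $Q_{ab}$ other than $\irr1T$. Those in \eqref{Ls} are one in the parts of the curvature other than $\irr1W$, $\irr6W$ and $\irr1Z$.

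By Schur's lemma nothing has been lost. Indeed, $\irr1T$ and $\irr2Q$ are the only parts of type $(\frac32,\frac12)\oplus(\frac12,\frac32)$. The types $(2,0)\oplus(0,2)$ of $\irr1W$ and $(2,1)\oplus(1,2)$ of $\irr1Z$ occur once, and $\irr3W$, $\irr6W$ are the only scalars. Without odd-parity terms, $\mathcal L$ is the Lagrangian of \cite{Review} with the same names for the couplings.

We consider the vacuum equations of the coframe and the connection. The equation of $g_{ab}$ follows from these by the Noether identities \cite{Hehl}.

\subsection{Reduction of the equations of motion}

We say that a geometry has \emph{curvature of Einstein type} if
\begin{equation}
Q_{ab}=0,\qquad R_{ab}=\irr1W_{ab}+\frac{\Lambda}{3}\cf_{ab},\qquad\Lambda=\text{const}.\label{Etype}
\end{equation}
For $\Lambda=0$ this is a Weyl pseudo-instanton \cite{Vas}. Define
\begin{equation}
\hat a_0=a_0+\frac{2\kappa\Lambda}{3\rho}(w_1-w_6),\qquad
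\hat{\overline a}_0=\overline a_0+\frac{2\kappa\Lambda}{3\rho}(\overline w_1-\overline w_6).\label{hat}
\end{equation}
Split $\mathcal L=\mathcal L'+\mathcal L''$, where $\mathcal L'$ is $\mathcal L_{\rm w}$ with $a_0,\overline a_0$ replaced by $\hat a_0,\hat{\overline a}_0$. We evaluate the variations on a geometry that satisfies \eqref{Etype} and has $T^a=\irr1T^a\neq0$. The variations themselves are unrestricted.

\begin{itemize}
\item \emph{Connection variation of $\mathcal L''$.} The omitted terms in \eqref{Ls} are quadratic in parts that vanish, so they do not contribute. With \eqref{hat} we get $\delta\mathcal L''=-\rho^{-1}\delta R_{ab}\wedge\Pi^{ab}$, where
\begin{align*}
\Pi^{ab}&=(w_1\star+\overline w_1)\irr1W^{ab}+\tfrac{\Lambda}{3}(w_6\star+\overline w_6)\cf^{ab}
-\tfrac{\Lambda}{3}\big[(w_6-w_1)\star+\overline w_6-\overline w_1\big]\cf^{ab}\\
&=(w_1\star+\overline w_1)R^{ab}.
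\end{align*}
The left and right duals coincide for both terms of \eqref{Etype}, so $\star R^{ab}=\frac12\mathcal E^{abcd}R_{cd}$, with $\mathcal E$ the Levi-Civita tensor. The Bianchi identity and $Q_{ab}=0$ then give $\mathrm D\Pi^{ab}=0$. Hence this variation vanishes.

\item \emph{Coframe variation of $\mathcal L''$.} The contribution of $\mathcal L_{\rm s}$ is a rank-two tensor quadratic in the curvature. The symmetric square of $(2,0)\oplus(0,2)\oplus(0,0)$ contains none of $(1,1)$, $(1,0)$, $(0,1)$, so this tensor is a pure trace. The trace is zero because $\mathcal L_{\rm s}$ is invariant under rescalings of the coframe. For the terms linear in the curvature we use $R_{ab}\wedge\cf^b=0$ and $\frac12R^{bc}\wedge\star\cf_{bca}=\Lambda\star\cf_a$. The result is
\begin{equation}
\kappa\,\delta\mathcal L''/\delta\cf^a=(a_0-\hat a_0)\Lambda\star\cf_a .\label{Lpp}
\end{equation}

\item \emph{Variations of $\mathcal L'$.} By Appendix \ref{app:id}, up to an exact form,
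\begin{align}
2\kappa\mathcal L'={}&\hat a_0\LC R^{ab}\wedge\star\cf_{ab}-2\lambda\vol
-\irr1T^a\wedge(\mu_1\star+\overline\mu_1)\irr1T_a\nonumber\\
&+\irr2Q_{ab}\wedge\cf^a\wedge(\mu_2\star+\overline\mu_2)\irr1T^b+\mathcal V.\label{Lp}
\end{align}
Here $\mu_1=\hat a_0+a_1$ and $\mu_2=\hat a_0+2c_1$, and likewise with overlines. The term $\mathcal V$ is quadratic in parts that vanish on our geometry.

Varying the connection amounts to varying $T^a$ and $Q_{ab}$ freely. The two pairings in \eqref{Lp} are non-degenerate, and $\star$ preserves the space of tensorial torsions. So the connection equation is $(\mu_i\star+\overline\mu_i)T^a=0$ for $i=1,2$. Since $\star^2=-1$ on 2-forms, this means $\mu_i=\overline\mu_i=0$. In that case only the first two terms of \eqref{Lp} have a non-zero first variation.
\end{itemize}
Adding their coframe variation to \eqref{Lpp}, we obtain:

\begin{theorem}\label{th:red}
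A geometry with curvature of Einstein type and nowhere vanishing, purely tensorial torsion solves the equations of motion of $\mathcal L$ if and only if
\begin{equation}
a_1=2c_1=-\hat a_0,\qquad \overline a_1=2\overline c_1=-\hat{\overline a}_0,\label{cond}
\end{equation}
and
\begin{equation}
\hat a_0\Big(\tfrac12\LC R^{bc}\wedge\star\cf_{bca}-\Lambda\star\cf_a\Big)+(a_0\Lambda-\lambda)\star\cf_a=0.\label{Eeq}
\end{equation}
\end{theorem}

In Poincar\'e gauge gravity $Q_{ab}$ is not varied, so the conditions on $c_1$ and $\overline c_1$ drop out. A single relation then remains in the even-parity theory.

\section{Null torsion on algebraically special Einstein spaces}\label{sec:main}

\subsection{Ansatz}

Take a null coframe with $\dd s^2=2kl-2mm^*$, and set
\[
\sigma^i=(m,k),\quad \tau^i=(l,m^*)\quad(i=0,1),\qquad
\Phi=m\wedge k,\qquad\Sigma=l\wedge k+m\wedge m^*.
\]
Let $\mathcal I$ be the complex span of $m$ and $k$. The symbol $\equiv$ means equality modulo the ideal generated by $\mathcal I$. A function $G$ with $\dd G\equiv0$ is called a \emph{CR function}.

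A metric-compatible connection is an $\mathfrak{sl}(2,\mathbb C)$-valued 1-form
\begin{equation}
\omega=\begin{pmatrix}\gamma&\beta\\ \alpha&-\gamma\end{pmatrix},\qquad
\begin{aligned}
F^1{}_0&=\dd\alpha-2\gamma\wedge\alpha,\\
F^0{}_0&=\dd\gamma+\beta\wedge\alpha,\\
F^0{}_1&=\dd\beta+2\gamma\wedge\beta,
\end{aligned}\label{omega}
\end{equation}
where $F=\dd\omega+\omega\wedge\omega$. Its curvature is purely Weyl exactly when
\begin{equation}
\begin{aligned}
F^1{}_0&=\Psi_0\,l\wedge m^*+\Psi_1\Sigma+\Psi_2\Phi,\\
-F^0{}_0&=\Psi_1\,l\wedge m^*+\Psi_2\Sigma+\Psi_3\Phi,\\
-F^0{}_1&=\Psi_2\,l\wedge m^*+\Psi_3\Sigma+\Psi_4\Phi
\end{aligned}\label{Weyl}
\end{equation}
for some functions $\Psi_0,\dots,\Psi_4$. A term $\frac\Lambda3\cf_{ab}$ adds constant multiples of $\Phi$, $\Sigma$ and $l\wedge m^*$ to the three lines, in that order.

Until the end of Section \ref{sec:div}, $\omega$ is the Levi-Civita connection. Let $\mathcal D$ be the covariant exterior derivative that acts on the index $i$ through $\omega^*$. The structure equations are
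\begin{equation}
\mathcal D\sigma^i=\gamma\wedge\sigma^i-\alpha\wedge\tau^i,\qquad
\mathcal D\tau^i=-\gamma\wedge\tau^i-\beta\wedge\sigma^i.\label{struct}
\end{equation}
The congruence $k$ is geodesic and shear-free if and only if $\alpha\in\mathcal I$.

We call the torsion \emph{null} if
\[
Q_{ab}=0,\qquad T^a=\irr1T^a,\qquad N_{ab}k^b=0 .
\]
The first and third conditions give
\begin{equation}
N_{ab}=B\,\Phi_{ab}+\cc,\qquad\Phi_{ab}=m_ak_b-k_am_b,\label{ansatz}
\end{equation}
for a complex 1-form $B$. In \eqref{omega} this is the shift $\beta\to\beta+B$.

The torsion is $T^a=B\wedge(k^am-m^ak)+\cc$ Write $B\equiv b_1l+b_2m^*$. The trace of the torsion is then $b_1m+b_2k+\cc$, and its axial part is $T^a\wedge\cf_a=2B\wedge\Phi+\cc$ Both vanish exactly when $b_1=b_2=0$. So a null torsion is given by \eqref{ansatz} with
\[
B=B_i\sigma^i\in\mathcal I .
\]

\subsection{Solutions}

Let the metric be Einstein with cosmological constant $\Lambda$. The shift of $\beta$ changes the curvature by
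\[
\delta F^1{}_0=0,\qquad\delta F^0{}_0=B\wedge\alpha,\qquad\delta F^0{}_1=\dd B+2\gamma\wedge B .
\]
These expressions are exact, with no term quadratic in $B$. The new curvature satisfies \eqref{Etype} if and only if $\delta F$ has the form \eqref{Weyl}. Since $\delta F^1{}_0=0$ forces $\delta\Psi_0=\delta\Psi_1=\delta\Psi_2=0$, this happens exactly when
\begin{equation}
B\wedge\alpha=p\,\Phi,\qquad\dd B+2\gamma\wedge B=p\,\Sigma+\psi\,\Phi\label{wave}
\end{equation}
for some functions $p=-\delta\Psi_3$ and $\psi=-\delta\Psi_4$.

Where $B\ne0$, the first equation holds if and only if $\alpha\in\mathcal I$. So $k$ must be geodesic and shear-free, and we assume this from now on. By the Goldberg--Sachs theorem \cite{Steph}, the metric then has $\Psi_0=\Psi_1=0$. Conversely, every algebraically special Einstein space has such a congruence.

Write $\alpha=\alpha_i\sigma^i$ and $\nu=\alpha_i\tau^i$, so that $p=B_0\alpha_1-B_1\alpha_0$. Expanding in the coframe gives
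\[
B_i\tau^i\wedge\alpha=\nu\wedge B+p\,\Sigma .
\]
Together with \eqref{struct}, this yields the identity
\begin{equation}
\dd B=\big[\mathcal DB_i+(\gamma+\nu)B_i\big]\wedge\sigma^i+p\,\Sigma,\qquad B\in\mathcal I.\label{key}
\end{equation}
A 2-form $X_i\wedge\sigma^i$ is a multiple of $\Phi$ if and only if $X_0\equiv X_1\equiv0$. Therefore \eqref{wave} is equivalent to the linear system
\begin{equation}
\mathcal DB_i+(3\gamma+\nu)B_i\equiv0.\label{lin}
\end{equation}

This system has four equations for two unknowns, so we must check that it is integrable. It says that $B_i$ is parallel along the complex 2-planes annihilated by $\mathcal I$. These planes form an involutive distribution, since \eqref{struct} gives $\dd\sigma^i\equiv0$. The curvature along them has three contributions.

\begin{itemize}
\item The curvature of $\omega^*$ is a combination of $\Phi^*$, $\Sigma^*$ and $l\wedge m$, because the metric is Einstein. Each of these is $\equiv0$.

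\item We have $\dd\gamma=F^0{}_0-\beta\wedge\alpha\equiv0$, because $\Psi_1=0$.

\item Since $\Psi_0=\Psi_1=0$, the form $\dd\alpha-2\gamma\wedge\alpha$ is a multiple of $\Phi$. Applying \eqref{key} to $\alpha$ gives $\mathcal D\alpha_i\equiv(\gamma-\nu)\alpha_i$. Hence
\[
\dd\nu=\mathcal D\alpha_i\wedge\tau^i+\alpha_i\mathcal D\tau^i\equiv(\gamma-\nu)\wedge\nu-\gamma\wedge\nu=0 .
\]
\end{itemize}
The system is therefore flat. If the metric and $k$ are real analytic, we may complexify and apply the Frobenius theorem. It provides two independent CR functions and two pointwise independent solutions $B^{(1)},B^{(2)}$. By \eqref{lin}, $G_1B^{(1)}+G_2B^{(2)}$ is a solution if and only if $G_1$ and $G_2$ are CR functions.

For the converse, drop the assumption that the metric is Einstein. Suppose that a geometry with nowhere vanishing null torsion and curvature of Einstein type solves the equations of motion, and that $a_1\neq0$. Theorem \ref{th:red} gives \eqref{cond}, so $\hat a_0\ne0$.

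For null torsion, $N^{ab}\wedge\star\cf_{ab}=0$ because the trace vanishes, and $N_c{}^b\wedge N_a{}^c=0$ because $\Phi_{ab}$ and $\Phi^*_{ab}$ commute as matrices. Equation \eqref{split} then gives
\[
\LC R^{ab}\wedge\star\cf_{ab}=R^{ab}\wedge\star\cf_{ab}=4\Lambda\vol .
\]
The trace of \eqref{Eeq} now reads $a_0\Lambda=\lambda$. What remains of \eqref{Eeq} says that the metric is Einstein, and the preceding analysis applies. This proves our main result.

\begin{theorem}\label{th:main}
Let the couplings and $\Lambda$ satisfy \eqref{cond} and $a_0\Lambda=\lambda$. Consider an Einstein metric with cosmological constant $\Lambda$ and a geodesic, shear-free null congruence $k$.
\begin{enumerate}
\item For each solution of \eqref{lin}, the distortion \eqref{ansatz} gives an exact vacuum solution of $\mathcal L$. Its curvature differs from the Riemannian one only in $\Psi_3$ and $\Psi_4$.
\item If the metric and $k$ are analytic, the solutions of \eqref{lin} are parameterized by two arbitrary CR functions. In particular, these may be any holomorphic functions of two independent CR functions.
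\end{enumerate}
Conversely, let $a_1\neq0$. Then every vacuum solution with nowhere vanishing null torsion and curvature of Einstein type arises as in part 1, and the couplings necessarily satisfy the stated relations.
\end{theorem}

For a Ricci-flat pp-wave we can take $\alpha=\gamma=0$, and \eqref{wave} just says that $\dd B$ is a multiple of $\Phi$. This special case contains the pseudo-instanton of \cite{KV,Vas} and the Ricci-flat solutions of \cite{PV}.

\section{Expanding and twisting waves}\label{sec:div}

\subsection{The metric}

Suppose now that the congruence has non-zero expansion or twist. We use the standard form of such Einstein metrics \cite[Ch.~27]{Steph}. There are coordinates $(u,r,\zeta,\zeta^*)$ and a null coframe
\begin{equation}
k=\dd u+L\,\dd\zeta+L^*\dd\zeta^*,\qquad m=\frac zP\,\dd\zeta,\qquad
l=\dd r+Y\dd\zeta+Y^*\dd\zeta^*+Hk .\label{frame}
\end{equation}
Here $L$ is complex, $P$ and $H$ are real, and $L$ and $P$ do not depend on $r$. With $\partial=\partial_\zeta-L\partial_u$, the remaining functions are
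\[
z=r+\ii y,\qquad 2\ii y=P^2(\partial L^*-\partial^*L),\qquad Y=-z^*L_u-\ii\partial y .
\]
We will not need the Einstein equations that restrict $L$, $P$ and $H$. From these definitions,
\begin{equation}
\dd k=\frac{2\ii y}{P^2}\,\dd\zeta\wedge\dd\zeta^*+k\wedge(L_u\dd\zeta+L_u^*\dd\zeta^*),\qquad
\dd z\equiv l+zL_u^*\dd\zeta^*.\label{dk}
\end{equation}
Appendix \ref{app:LC} shows that
\begin{equation}
\alpha=\dd\zeta/P,\qquad2\gamma\equiv-\dd P/P.\label{ag}
\end{equation}

\subsection{Solutions}

Any $B\in\mathcal I$ can be written as $B=P(h\,\dd\zeta+fk/z)$ with complex functions $f$ and $h$. Then $p=-Pf/z^2$. By \eqref{ag}, equation \eqref{wave} requires $\dd(B/P)-p\Sigma/P$ to be a multiple of $\Phi$. Using \eqref{dk} and $z^*+2\ii y=z$, we find, up to multiples of $\Phi$,
\begin{align*}
\dd\Big(\frac BP\Big)-\frac pP\Sigma
&=\dd h\wedge\dd\zeta+\frac{\dd f\wedge k}{z}+\frac fz\dd k
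+\frac f{z^2}\Big[(l-\dd z)\wedge k+\frac{zz^*}{P^2}\dd\zeta\wedge\dd\zeta^*\Big]\\
&=\Big(\dd h-\frac f{P^2}\dd\zeta^*\Big)\wedge\dd\zeta+\frac1z\big(\dd f-2L_u^*f\,\dd\zeta^*\big)\wedge k .
\end{align*}
Both brackets in the last line must lie in $\mathcal I$. This fixes the whole radial dependence, and no analyticity has been used.

\begin{theorem}\label{th:div}
Let the couplings be as in Theorem \ref{th:main}, and let \eqref{frame} be a smooth Einstein metric with cosmological constant $\Lambda$. The solutions with null torsion along $k$ and curvature \eqref{Etype} are exactly
\begin{equation}
N_{ab}=\big[(r+\ii y)\,h\,\dd\zeta+f\,k\big]\,(\dd\zeta\wedge k)_{ab}+\cc,\label{sol}
\end{equation}
where $f$ and $h$ are independent of $r$ and satisfy
\begin{equation}
\partial^*f=2L_u^*f,\qquad\partial^*h=f/P^2.\label{fh}
\end{equation}
\end{theorem}

Non-zero solutions always exist, since one can take $f=0$ and any CR function $h$, for instance a holomorphic function of $\zeta$.

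\subsection{Examples}

\paragraph{Robinson--Trautman metrics.} Here $L=0$ and
\[
2H=2P^2\partial_\zeta\partial_{\zeta^*}\ln P-2r\,\partial_u\ln P-2M/r-\Lambda r^2/3,
\]
where $P$ obeys the Robinson--Trautman equation \cite{GP}. The profile $f$ is holomorphic in $\zeta$, and $h$ solves $\partial_{\zeta^*}h=f/P^2$. Their dependence on the retarded time $u$ is arbitrary. Inserting \eqref{gamma} into \eqref{wave} gives
\begin{equation}
\delta\Psi_3=\frac{Pf}{r^2},\qquad
\delta\Psi_4=\frac{P^2}{r}\Big[h_u+\Big(\frac M{r^2}-\frac{\Lambda r}3\Big)h\Big]-\frac{\partial_\zeta(P^2f)}{r^2}.
\end{equation}
For $\Lambda=0$ the curvature produced by the torsion has the usual peeling behaviour, with radiation field $P^2h_u/r$.

Suppose that $\zeta$ is a local coordinate on a compact Riemann surface of genus $\mathsf g$. Then \eqref{sol} is globally defined exactly when $f\dd\zeta$ is a 1-form and $h\dd\zeta^2$ is a quadratic differential. There are three cases.
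\begin{itemize}
\item For $\mathsf g\ge2$ there are $\mathsf g$ holomorphic 1-forms and $3\mathsf g-3$ holomorphic quadratic differentials. By Serre duality, the equation for $h$ is always solvable. The waves that are regular for $r>0$ therefore depend on $4\mathsf g-3$ free complex functions of $u$.
\item On the torus, $f$ depends only on $u$. Integrating the equation for $h$ over the torus gives $f=0$, and one free function $h(u)$ remains.
\item On the sphere, $f=h=0$. Non-zero waves must be singular in some direction, as are null Maxwell fields along the same rays.
\end{itemize}
In particular, the toroidal and higher-genus anti-de Sitter black holes carry regular time-dependent torsion.

\paragraph{Kerr--NUT--(anti-)de Sitter metrics.} Use Carter's coordinates \cite{GP}, with
\[
\Delta_r=b-2Mr+\epsilon r^2-\tfrac\Lambda3r^4,\qquad\Delta_y=b+2ny-\epsilon y^2-\tfrac\Lambda3y^4 .
\]
In retarded form, the metric is \eqref{frame} with
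\[
\zeta=\phi-\ii\!\int\!\frac{\dd y}{\Delta_y},\qquad L=\frac{y^2}2,\qquad P^2=\frac2{\Delta_y},\qquad2H=\frac{\Delta_r-\Delta_y}{r^2+y^2}.
\]
We have $\partial^*(\ii y)=P^{-2}$, so $\eta=u+\ii\int y^2\dd y/\Delta_y$ is a CR function. The general analytic solution of \eqref{fh} is
\begin{equation}
f=f(\eta,\zeta),\qquad h=h_0(\eta,\zeta)+\ii y\,f(\eta,\zeta),
\end{equation}
with $f$ and $h_0$ holomorphic. These are twisting waves on a rotating black hole, defined away from the axis.

\paragraph{A localized pulse in Minkowski space.} Take $\Lambda=0$, $P=1$, $H=0$ and $L=-\ii\ell\zeta^*$ with $\ell>0$, so that $y=\ell$. The map
\[
U=u+r|\zeta|^2,\qquad V=r,\qquad X=z\zeta
\]
is a diffeomorphism of $\mathbb R^2\times\mathbb C$. It brings the metric to the form $2\dd U\dd V-2\dd X\dd X^*$, and $k$ is the Robinson congruence.

The function $\eta=u+\ii\ell|\zeta|^2=U-|X|^2/z$ is a CR function with $\operatorname{Im}\eta\ge0$. Choose $f=0$ and $h=C(\eta+\ii\ell)^{-4}$ with $C$ constant. Then \eqref{sol} becomes
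\begin{equation}
N_{ab}=\frac{C\,\xi\,(\xi\wedge\xi')_{ab}}{\big[(U+\ii\ell)(V+\ii\ell)-|X|^2\big]^4}+\cc,\label{pulse}
\end{equation}
where $\xi=(V+\ii\ell)\dd X-X\dd V$ and $\xi'=(V+\ii\ell)\dd U-X\dd X^*$.

The bracket in the denominator equals $z(\eta+\ii\ell)$ and never vanishes. So the solution is smooth on all of Minkowski space. On each inertial time slice its Cartesian components are $O(|\mathbf x|^{-5})$. Its curvature is of type N, with $\delta\Psi_4=h_u/z\neq0$. The profile is of the kind familiar from Hopfions in linearized gravity \cite{Hopf}, but \eqref{pulse} is an exact solution for every amplitude $C$.

\section{The strong sector: other metrics and shear waves}\label{sec:strong}

\subsection{Theory and Ansatz}

For $\mathcal L=\mathcal L_{\rm s}$ the metric does not have to be Einstein. The first two steps of Section \ref{sec:red} do not involve the torsion, and they show that every Weyl pseudo-instanton is a solution. In the even-parity case this is Vassiliev's theorem \cite{Vas}.

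We now determine all pseudo-instantons whose curvature is of type N. In this section $\omega$ is the full connection. In an adapted coframe, the condition reads
\begin{equation}
F^1{}_0=F^0{}_0=0,\qquad F^0{}_1=\psi\,\Phi\neq0 .\label{typeN}
\end{equation}
A closed multiple of $\Phi$ will be called a \emph{null Maxwell field}. It is also co-closed, because $\star\Phi=\pm\ii\Phi$.

\subsection{Solutions}

Differentiating $F^0{}_0=0$ gives $F^0{}_1\wedge\alpha=0$, so $\alpha\in\mathcal I$. Near each point of an open dense set, one of two cases occurs.

\begin{itemize}
\item If $\alpha=0$, then $\dd\gamma=0$ and a boost and spin of the coframe removes $\gamma$. The only remaining condition is that $\dd\beta$ be a null Maxwell field.

\item If $\alpha\ne0$, the equation $\dd\alpha=2\gamma\wedge\alpha$ implies that $\alpha$ is a multiple of some $\dd\zeta$. When $\alpha\wedge\alpha^*=0$, this is the real Frobenius theorem. When $\alpha\wedge\alpha^*\neq0$, the forms $\alpha,\alpha^*$ define a foliation. The line spanned by $\alpha$ descends to its two-dimensional leaf space, where we choose isothermal coordinates.

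A boost and spin now gives $\alpha=\dd\zeta$, and hence $\gamma\wedge\dd\zeta=0$. A null rotation about $k$ shifts $\gamma$ by an arbitrary multiple of $\alpha$, so we can set $\gamma=0$. Then $F^0{}_0=0$ gives $\beta=q\,\dd\zeta$, and $F^0{}_1=\dd q\wedge\dd\zeta$. This is the gauge commonly used for type-N vacuum metrics \cite{Steph}.
\end{itemize}

The first case can be extended to include nonmetricity. Let $\mathcal F_1=\dd\beta$ and $\mathcal F_2$ be null Maxwell fields, and let $A$ be a real potential of $\operatorname{Re}\mathcal F_2$. In the null coframe, set
\begin{equation}
\Gamma_{ab}=\beta\,\Phi_{ab}+\beta^*\Phi^*_{ab}+A\,k_ak_b .\label{shear}
\end{equation}
The three constant matrices in \eqref{shear} commute. Therefore
\[
Q_{ab}=2A\,k_ak_b,\qquad R_{ab}=\mathcal F_1\Phi_{ab}+\mathcal F_1^*\Phi_{ab}^*+(\operatorname{Re}\mathcal F_2)\,k_ak_b .
\]
The first two terms of the curvature are purely Weyl and have boost weight $-2$. The last one has boost weight $-3$, which occurs only in $\irr1Z$.

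By \eqref{Ls}, the momentum conjugate to the curvature is a combination, with constant coefficients, of $\mathcal F_1\Phi_{ab}$, $\mathcal F_2k_ak_b$ and their conjugates. It is closed and commutes with $\Gamma_{ab}$, so the connection equation holds. The coframe equation is a rank-two tensor quadratic in the curvature. Its boost weight is at most $-4$, so it vanishes.

\begin{theorem}\label{th:N}
\begin{enumerate}
\item Near each point of an open dense set, a Weyl pseudo-instanton of type N has a null coframe in which
\[
\omega=\begin{pmatrix}0&\beta\\0&0\end{pmatrix}\qquad\text{or}\qquad
\omega=\begin{pmatrix}0&q\\1&0\end{pmatrix}\dd\zeta,
\]
where $\dd\beta$, respectively $\dd q\wedge\dd\zeta$, is a non-zero multiple of $\Phi$. Conversely, each such pair of coframe and connection is a Weyl pseudo-instanton of type N.
\item On every Lorentzian metric that admits a null Maxwell field, the connection \eqref{shear} solves the equations of motion of $\mathcal L_{\rm s}$ for all values of the couplings.
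\end{enumerate}
\end{theorem}

\section{Overview and final comments}\label{sec:fin}

Theorem \ref{th:main} extends the tensorial torsion waves collected in \cite{Review} from Minkowski space and Ricci-flat pp-waves to algebraically special Einstein spaces of any type. It also takes them from the strong sector to the complete Lagrangian under the relations \eqref{cond}. A cosmological constant and odd-parity terms, both listed as open directions in \cite{Review}, are included. Theorem \ref{th:div} gives the waves with diverging rays explicitly. In the strong sector, Theorem \ref{th:N} adds expanding and twisting waves with nonmetricity.

The results have some limitations. The relations \eqref{cond} remove the algebraic mass term of the tensorial torsion, so our families complement the massive Kundt waves of \cite{JCO,BC,BCO} and do not contain them. We have proved that these relations are necessary only for curvatures of Einstein type. The torsion changes the curvature of the connection, but it does not act back on the metric. Finally, we have not studied stability. In the strong sector the coframe of Theorem \ref{th:N} is largely arbitrary, a degeneracy similar to the one found for double duality solutions in \cite{Zhyt}.

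\appendix

\section{The terms linear in the curvature}\label{app:id}

From $R_a{}^b=\LC R_a{}^b+\LC{\mathrm D}N_a{}^b+N_c{}^b\wedge N_a{}^c$ we get
\begin{equation}
(R^{ab}-\LC R^{ab})\wedge\star\cf_{ab}=\dd(N^{ab}\wedge\star\cf_{ab})+N_c{}^b\wedge N^{ac}\wedge\star\cf_{ab}.\label{split}
\end{equation}
The last term is an invariant quadratic form in the distortion. By Schur's lemma, its dependence on $\irr1T$ can be read off from
\[
N_{ab}=(K_{cab}+S_{cab})\cf^c,
\]
with $K$ and $S$ traceless, $K_{c(ab)}=K_{[cab]}=0$ and $S_{c[ab]}=S_{(cab)}=0$. For such a distortion,
\[
Q_{ab}=\irr2Q_{ab}=2S_{cab}\cf^c,\qquad
T_a=\irr1T_a=\tfrac12(-K_{acb}+S_{cba}-S_{bca})\cf^{cb}.
\]
Put $K^2=K_{abc}K^{abc}$ and $J=K^{acb}S_{cba}$. The cyclic identity gives $K_{acb}K^{bac}=-\frac12K^2$, and the two mixed terms of $N_{acb}N^{bac}$ cancel. Up to terms quadratic in $S$, we obtain
\begin{align*}
N_c{}^b\wedge N^{ac}\wedge\star\cf_{ab}&=N_{acb}N^{bac}\,\vol=-\tfrac12K^2\,\vol,\\
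T^a\wedge\star T_a&=(\tfrac12K^2-2J)\vol,\\
Q_{ab}\wedge\cf^a\wedge\star T^b&=-2J\,\vol .
\end{align*}
Hence, up to an exact form and quadratic terms that do not contain $\irr1T$,
\[
R^{ab}\wedge\star\cf_{ab}=\LC R^{ab}\wedge\star\cf_{ab}-\irr1T^a\wedge\star\irr1T_a+\irr2Q_{ab}\wedge\cf^a\wedge\star\irr1T^b .
\]
For the odd-parity term, the Bianchi identity $\mathrm DT^a=R_b{}^a\wedge\cf^b$ gives
\[
R^{ab}\wedge\cf_{ab}=\dd(\cf^a\wedge T_a)-T^a\wedge T_a+Q_{ab}\wedge\cf^a\wedge T^b .
\]
These two formulas imply \eqref{Lp}.

\section{The Levi-Civita connection for diverging rays}\label{app:LC}

Written out, the structure equations \eqref{struct} are
\begin{align*}
\dd k-(\gamma+\gamma^*)\wedge k+\alpha\wedge m^*+\alpha^*\wedge m&=0,\\
\dd m+(\gamma^*-\gamma)\wedge m+\alpha\wedge l+\beta^*\wedge k&=0,\\
\dd l+(\gamma+\gamma^*)\wedge l+\beta\wedge m+\beta^*\wedge m^*&=0 .
\end{align*}
For the coframe \eqref{frame}, we look for a solution of the form
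\begin{equation}
\alpha=\frac mz,\qquad
2\gamma=\Big(\frac{\partial P}P-2L_u\Big)\dd\zeta-\frac{\partial^*P}P\dd\zeta^*+2\gamma_k\,k,\qquad
\beta=\beta_1m^*+\beta_2k .\label{gamma}
\end{equation}
The first structure equation holds by \eqref{dk}. In the second we use $\dd m=(\dd z/z-\dd P/P)\wedge m$ and \eqref{dk}. Only the $k\wedge m$ component survives, and it gives
\[
\beta_1^*=\frac{\ii y_u-H}{z}-\frac{P_u}P-2\ii\operatorname{Im}\gamma_k .
\]
In the third equation, the $l\wedge m$ component vanishes because $Y_r=-L_u$. The $l\wedge k$ component gives $2\operatorname{Re}\gamma_k=H_r$. The $m\wedge m^*$ component fixes $\operatorname{Im}\beta_1$, and therefore $\operatorname{Im}\gamma_k$. The $m\wedge k$ component fixes $\beta_2$.

All components are now satisfied. By uniqueness, \eqref{gamma} is the Levi-Civita connection, which proves \eqref{ag}. For $L=0$, and also in the Minkowski example, one finds $2\gamma_k=H_r$.

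\end{document}
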